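\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\cO}{{\mathscr O}}
\newcommand{\HKR}{{\mathsf{HKR}}}
\newcommand{\Sym}{\operatorname{\mathsf{Sym}}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\id}{{\mathsf{id}}}
\newcommand{\at}{{\mathsf{at}}}
\newcommand{\D}{{\mathsf D}}
\newcommand{\anti}{\alpha^{\mathsf{antisym}}}

\swapnumbers
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newcommand{\para}{\par\medskip\refstepcounter{Proposition}\noindent\textbf{\theProposition.}\ }

\begin{document}

\title{How do two HKR isomorphisms differ?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each first order splitting of a closed embedding $X\hookrightarrow S$ of smooth schemes determines an HKR isomorphism. Huang characterized, by the vanishing of generalized Atiyah classes, the pairs of splittings whose isomorphisms agree over $X$ or over $X\times X$. We give a short proof of both criteria. The HKR isomorphism is the exponential of one operator, and a change of splitting adds an Atiyah class to this operator. Expanding the exponential gives all the entries of the automorphism that compares the two isomorphisms. The answer agrees with Huang's formula in codimension at most two. We show that the latter formula fails in codimension three, where the automorphism is not determined by the first order neighborhood and the two splittings.
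\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\para Let $i:X\hookrightarrow S$ be a closed embedding of smooth schemes over a field of characteristic zero. Write $N^\vee$ for the conormal bundle and put $V=N^\vee[1]$, so that $\Sym V=\bigoplus_p\wedge^pN^\vee[p]$. The first order neighborhood of $X$ sits in a factorization
$$X\xrightarrow{\ \mu\ }X^{(1)}\xrightarrow{\ \nu\ }S,$$
and a \emph{first order splitting} is a retraction $\varphi$ of $\mu$. Arinkin and C\u{a}ld\u{a}raru~\cite{AC} attach to $\varphi$ an isomorphism of algebras $\HKR_\varphi:i^*i_*\cO_X\cong\Sym V$. Their construction also gives an isomorphism
$$\HKR_\varphi(E):i^*i_*E\cong\Sym V\otimes E$$
for each object $E$ of the derived category $\D(X)$.

We fix two splittings $\varphi_1$ and $\varphi_2$. As in~\cite[Section 4]{H}, the two HKR isomorphisms are \emph{equal over $X$} if they agree for $E=\cO_X$, and \emph{equal over $X\times X$} if they agree for all $E$.

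\para\textbf{The results of Grivaux and Huang.}
Arinkin and C\u{a}ld\u{a}raru raised the problem of comparing the isomorphisms given by the two projections for the diagonal embedding. Grivaux~\cite{G} proved that these are equal over $X$, and he computed the automorphism
$$A=\HKR_{\varphi_1}\circ\HKR_{\varphi_2}^{-1}$$
of $\Sym V$ in codimension two. Huang~\cite{H} states two theorems in arbitrary codimension: a formula for $A$ (Theorem A there), and criteria for equality over $X$ and over $X\times X$ (Theorem B there).

We prove Huang's Theorem B in full. His Theorem A is false as stated, as Proposition~\ref{example} shows, and we prove a corrected version. Both results involve the following class from~\cite{H}.

\begin{Definition}
Let $\delta:\Omega_X\to N^\vee$ be the map $\delta(df)=\varphi_1^\sharp f-\varphi_2^\sharp f$. The \emph{generalized Atiyah class} of $F\in\D(X)$ is
$$\alpha(F)=(\delta[1]\otimes\id_F)\circ\at(F):F\to V\otimes F,$$
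where $\at(F)$ is the Atiyah class. We write $\anti(N^\vee)$ for one half of the composite of $\alpha(N^\vee)$ with the projection $(N^\vee\otimes N^\vee)[1]\to\wedge^2N^\vee[1]$.
\end{Definition}

\para\label{notation}
The formula for $A$ needs some notation. Let $m:V\otimes\Sym V\to\Sym V$ and $m_n:V^{\otimes n}\to\Sym^nV$ be the multiplication maps. Let $\epsilon_n:\Sym^nV\to V^{\otimes n}$ be the signed sum over all permutations, so that $m_n\epsilon_n=n!$. Put
$$a=m\circ\alpha(\Sym V):\Sym V\to\Sym V.$$
This map sends $\Sym^pV$ to $\Sym^{p+1}V$. For integers $k_1,\dots,k_n\geq0$ define
$$w_{k_1,\dots,k_n}=a^{k_1}\circ m\circ(\id_V\otimes w_{k_2,\dots,k_n}):V^{\otimes n}\to\Sym V,$$
starting from the unit $\cO_X\to\Sym V$ for $n=0$. In terms of elements, this is the map $a^{k_1}(v_1\,a^{k_2}(v_2\cdots a^{k_n}(v_n)))$.

By construction $\HKR_{\varphi_2}=\sum_n\frac1{n!}m_n\psi_n$ for certain maps $\psi_n:i^*i_*\cO_X\to V^{\otimes n}$, recalled in Paragraph~\ref{construction}. Let $c_{n,p}:\Sym^pV\to V^{\otimes n}$ be the restriction of $\psi_n\circ\HKR_{\varphi_2}^{-1}$. The maps $c_{n,p}$ do not involve $\varphi_1$.

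\para\textbf{Theorem A.}
{\em The automorphism $A$ is unipotent. Its entry $\Sym^pV\to\Sym^qV$ is
\begin{equation}\label{formula}
A_{q,p}=\frac1{q!}\sum_{n=p}^{q}\ \sum_{k_1+\dots+k_n=q-n}w_{k_1,\dots,k_n}\circ c_{n,p},
\end{equation}
and $c_{p,p}=\epsilon_p$. In particular $A_{p,p}=\id$, $A_{p+1,p}=\frac12a$, and $A_{2,1}=\anti(N^\vee)$.

If $i$ is the zero section of a vector bundle and $\varphi_2$ comes from the bundle projection, then $c_{n,p}=0$ for $n>p$, and $A_{q,1}=\frac1{q!}a^{q-1}$ for $q\geq1$.}

\para\textbf{Theorem B} (Huang)\textbf{.}
{\em
\begin{enumerate}
\item Equality of $\HKR_{\varphi_1}$ and $\HKR_{\varphi_2}$ over $X\times X$ is equivalent to the vanishing of $\alpha(E)$ for all $E$.
\item Equality over $X$ is equivalent to the vanishing of $\anti(N^\vee)$.
\end{enumerate}}

In part (1) one may let $E$ range, on both sides, over vector bundles, over coherent sheaves, or over $\D(X)$. In the last two cases the conditions are also equivalent to equality at the level of dg functors or kernels; see Paragraph~\ref{kernels}.

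\para\textbf{The method.}
Under adjunction $\HKR_{\varphi_j}$ becomes $\exp(t_j)$ applied to the unit, for an endomorphism $t_j$ of $i_*\Sym V$. We show that
$$t_1=t_2+i_*a.$$
Theorem B follows by comparing consecutive powers of $t_1$ and $t_2$. Theorem A follows by expanding $(t_2+i_*a)^q$.

In~\cite{H} the two parts of Theorem B are proved separately. The first uses a criterion for bundles on $X^{(1)}$ to be isomorphic. The second is deduced from the formula for $A$, which rests on an inductive computation of an automorphism of the whole tensor algebra. Our proof of Theorem B needs none of these steps. The only results it quotes are that $\HKR_\varphi$ is an isomorphism, and that the Atiyah class is natural and obeys the Leibniz rule.

Several of the ideas are not new. C\u{a}ld\u{a}raru~\cite[Proposition 4.4]{C} described the HKR map of the diagonal as the exponential of the universal Atiyah class. Proposition~\ref{adjoint} is Huang's extension of this description, which we reprove. Proposition~\ref{difference} lifts to $X^{(1)}$ the identification of $\alpha(E)$ with the class of $\varphi_{2*}\varphi_1^*E$, which is credited to Kai Xu in~\cite{H}. The closest precursor of the identity $t_1=t_2+i_*a$ is Grivaux's result that a change of splitting twists the Atiyah--Kashiwara complex by classes built from $\at(N^\vee)$~\cite[Section 4.2]{G}. Maps dual to the $c_{n,p}$ are studied by Calaque and Grivaux~\cite{CG}.

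\para\textbf{Plan of the paper.}
Section 2 writes the HKR isomorphism in terms of one natural extension class. Section 3 computes how this class varies with the splitting. Theorem B is proved in Section 4. Section 5 contains the proof of Theorem A and the counterexample.

\para\textbf{Conventions.}
The category $\D(X)$ is the bounded derived category of coherent sheaves, and pullbacks are derived. The class of an exact sequence of complexes $0\to P\to Q\to R\to0$ is the morphism $R\xleftarrow{\sim}\mathsf{Cone}(P\to Q)\to P[1]$ given by the two projections. We identify an extension of sheaves with the same extension placed in any other degree. Formulas with elements of $V$ are shorthand for composites of morphisms in $\D(X)$. References to~\cite{H} are to its arXiv version.

\section{The background on HKR isomorphisms}

In this section we review the construction of~\cite{AC} and express it through a natural transformation $\Phi_\varphi$.

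\para
A splitting $\varphi$ identifies $\cO_{X^{(1)}}$ with $\cO_X\oplus N^\vee$, so $\varphi$ is flat. Every complex $F$ on $X$ therefore gives an exact sequence
\begin{equation}\label{ses}
0\to\mu_*(N^\vee\otimes F)\to\varphi^*F\to\mu_*F\to0.
\end{equation}
Let $\Phi_\varphi(F):\mu_*F\to\mu_*(V\otimes F)$ be its class. The sequence is functorial in $F$ and its terms preserve quasi-isomorphisms. Hence $\Phi_\varphi$ is natural for all morphisms of $\D(X)$. Put $\Phi^0_\varphi(E)=\id$ and
$$\Phi^{n+1}_\varphi(E)=\Phi_\varphi(V^{\otimes n}\otimes E)\circ\Phi^n_\varphi(E):\mu_*E\to\mu_*(V^{\otimes n+1}\otimes E).$$

\para\label{construction}
Splicing the sequences \eqref{ses} for $F=(N^\vee)^{\otimes n}$ gives a resolution $K$ of $\mu_*\cO_X$ with $K^{-n}=\varphi^*(N^\vee)^{\otimes n}$. In the same way $K\otimes\varphi^*E$ resolves $\mu_*E$. Its terms are acyclic for $\mu^*$, because $\varphi$ is flat and $\varphi\mu=\id$. The differential of $K$ restricts to zero on $X$, so $\mu^*\mu_*E\cong\bigoplus_nV^{\otimes n}\otimes E$. Composing with the counit of $\nu^*\dashv\nu_*$ gives maps
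$$\psi_n:i^*i_*E\to\mu^*\mu_*E\to V^{\otimes n}\otimes E,$$
and by definition
$$\HKR_\varphi(E)=\sum_n\frac1{n!}(m_n\otimes\id_E)\circ\psi_n.$$
It is proved in~\cite[Section 1]{AC} that $\HKR_\varphi=\HKR_\varphi(\cO_X)$ is an isomorphism of algebras. It follows that every $\HKR_\varphi(E)$ is an isomorphism, since the question is local and $E$ is locally quasi-isomorphic to a finite complex of trivial bundles.

\begin{Proposition}\label{adjoint}
Under the adjunction $i^*\dashv i_*$, the map $\psi_n$ corresponds to $\nu_*\Phi^n_\varphi(E)$.
\end{Proposition}

\begin{proof}
Let $K_n$ be the quotient of $K$ by its terms of degree $>-n$. It resolves $\mu_*V^{\otimes n}$. The cone which defines $\Phi_\varphi(V^{\otimes n})$ is the quotient
$$\bigl[\mu_*(N^\vee)^{\otimes n+1}\to\varphi^*(N^\vee)^{\otimes n}\bigr]$$
of $K_n$. Hence the projection $K_n\to K_{n+1}$ represents $\Phi_\varphi(V^{\otimes n})$, and the chain map $K\to K_n\to\mu_*V^{\otimes n}$ represents $\Phi^n_\varphi(\cO_X)$. This chain map restricts $K$ to $X$ and keeps the $n$-th summand, so it is adjoint to $\mu^*\mu_*\cO_X\to V^{\otimes n}$. Tensoring all these complexes on the right with $\varphi^*E$ gives the same statement for $E$. Finally, composing with the counit of $\nu^*\dashv\nu_*$ corresponds to applying $\nu_*$ to the adjoint map.
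\end{proof}

\section{The generalized Atiyah class}

In this section we show that $\alpha$ measures the dependence of $\Phi_\varphi$ on $\varphi$.

\para\label{derivation}
Recall that $\at(F)$ is the class of the jet extension of $F$ by $\Omega_X\otimes F$. Its middle term is $F\oplus(\Omega_X\otimes F)$, with the action $f\cdot(e,x)=(fe,\,fx-df\otimes e)$. The Atiyah class is natural on $\D(X)$, vanishes on $\cO_X$, and satisfies $\at(F\otimes G)=\at(F)\otimes\id+\id\otimes\at(G)$; see~\cite{M}. The class $\alpha$ inherits these properties. Applied to the maps $m_n$, they show that $a$ is a derivation:
$$a(1)=0,\qquad a(v_1\cdots v_n)=\sum_{l=1}^nv_1\cdots a(v_l)\cdots v_n.$$
By definition its restriction to $V$ is $2\anti(N^\vee)$.

\begin{Proposition}\label{difference}
For every $F\in\D(X)$ we have $\Phi_{\varphi_1}(F)-\Phi_{\varphi_2}(F)=\mu_*\alpha(F)$.
\end{Proposition}

\begin{proof}
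Write $\bar g$ for the restriction to $X$ of a function $g$ on $X^{(1)}$. A derivation $\gamma:\cO_{X^{(1)}}\to N^\vee$ makes $F\oplus(N^\vee\otimes F)$ into an extension of $\mu_*F$ by $\mu_*(N^\vee\otimes F)$, through the action
$$g\cdot(e,x)=(\bar ge,\ \bar gx+\gamma(g)\otimes e).$$
The sum of two derivations gives the Baer sum of their extensions, so the class of this extension is additive in $\gamma$. The derivation $\gamma_j(g)=g-\varphi_j^\sharp\bar g$ gives $\varphi_j^*F$, because in this module $g\otimes e=1\otimes\bar ge+\gamma_j(g)\otimes e$. The difference $(\gamma_1-\gamma_2)(g)=-\delta(d\bar g)$ gives the pushout of the jet extension along $\delta$.
\end{proof}

\section{Proof of Theorem B}

In this section we decide, for a single object $E$, whether the two isomorphisms agree on $E$. Both parts of Theorem B follow at once.

\para
Put $M=\Sym V\otimes E$. Let $\iota:i_*E\to i_*M$ be the inclusion, and write $m$ and $m_n$ also for their tensor products with $\id_E$. Define endomorphisms of $i_*M$ and of $M$ by
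$$t_j=i_*m\circ\nu_*\Phi_{\varphi_j}(M),\qquad a_E=m\circ\alpha(M).$$
Proposition~\ref{difference} gives
\begin{equation}\label{sum}
t_1=t_2+i_*a_E.
\end{equation}
For any morphism $u:F\to M$ in $\D(X)$, the naturality of $\Phi_{\varphi_j}$ gives
\begin{equation}\label{move}
t_j\circ i_*u=i_*\bigl(m\circ(\id_V\otimes u)\bigr)\circ\nu_*\Phi_{\varphi_j}(F).
\end{equation}
Taking $u=m_n$, we find by induction that $t_j^n\iota=i_*m_n\circ\nu_*\Phi^n_{\varphi_j}(E)$. By Proposition~\ref{adjoint},
\begin{equation}\label{exp}
\HKR_{\varphi_j}(E)\quad\text{is adjoint to}\quad\exp(t_j)\,\iota=\sum_n\frac1{n!}\,t_j^n\iota.
\end{equation}
The sum is finite, and its $n$-th term is the component in $i_*(\Sym^nV\otimes E)$.

\begin{Proposition}\label{criterion}
We have $\HKR_{\varphi_1}(E)=\HKR_{\varphi_2}(E)$ if and only if $a_E=0$.
\end{Proposition}

\begin{proof}
If $a_E=0$, then $t_1=t_2$ and we conclude by \eqref{exp}. Conversely, if the isomorphisms agree, then $t_1^n\iota=t_2^n\iota$ for all $n$. Therefore
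$$i_*a_E\circ t_2^n\iota=(t_1-t_2)\,t_2^n\iota=t_1^{n+1}\iota-t_2^{n+1}\iota=0.$$
By \eqref{exp} this says that $a_E\circ\HKR_{\varphi_2}(E)=0$, and $\HKR_{\varphi_2}(E)$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem B]
We apply Proposition~\ref{criterion}.

(1) The restriction of $a_E$ to the summand $E$ of $M$ is $\alpha(E)$, so $a_E=0$ implies $\alpha(E)=0$. Conversely, if $\alpha$ vanishes on every $\wedge^nN^\vee\otimes E$, then it vanishes on $M$, and so $a_E=0$.

(2) The map $a_{\cO_X}=a$ is a derivation, and each $m_n$ is a split surjection. Hence $a$ is zero exactly when its restriction $2\anti(N^\vee)$ to $V$ is zero.
\end{proof}

\para\label{kernels}
Suppose that $\alpha(E)=0$ for the skyscraper sheaf $E$ of a closed point $x$. The pushout of the jet extension along $\delta$ then splits, so it is killed by the maximal ideal of $x$. This means that $\delta(df)$ vanishes at $x$ for all $f$ in that ideal, that is, $\delta$ vanishes at $x$. Thus the vanishing of $\alpha$ on all coherent sheaves forces $\varphi_1=\varphi_2$. The two constructions are then identical, so they also agree at the level of dg functors and kernels. Conversely, agreement at either level implies agreement on every $E$.

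\begin{Corollary}[Grivaux]
The two projections give the same HKR isomorphism over $X$ for the diagonal embedding $X\hookrightarrow X\times X$.
\end{Corollary}

\begin{proof}
Here $\delta$ is an isomorphism, and it identifies $\alpha(N^\vee)$ with $\at(\Omega_X)$. The image of $\at(\Omega_X)$ in $\mathsf{Ext}^1(\Omega_X,\wedge^2\Omega_X)$ is zero~\cite{K}.
\end{proof}

\section{Proof of Theorem A}

In this section we take $E=\cO_X$ and expand the exponential of $t_1$. We then compare the result with the formulas of Grivaux and Huang. The first step is the Koszul computation of~\cite[Section 1]{AC}.

\begin{Proposition}\label{koszul}
We have $c_{n,p}=0$ for $n<p$, and $c_{p,p}=\epsilon_p$. If $i$ is the zero section of a vector bundle and $\varphi_2$ comes from the projection, then also $c_{n,p}=0$ for $n>p$.
\end{Proposition}

\begin{proof}
The map $c_{n,p}$ lies in $\mathsf{Ext}^{n-p}(\wedge^pN^\vee,(N^\vee)^{\otimes n})$. So it vanishes for $n<p$, and it can be computed locally for $n=p$.

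Suppose that the Koszul complex of a map of bundles $G\to\cO_S$ resolves $i_*\cO_X$, and that this map restricts to $\varphi_2^*N^\vee\to\cO_{X^{(1)}}$ on $X^{(1)}$. Such a map always exists locally: lift a basis of $N^\vee$ to equations of $X$. In the vector bundle case the tautological section provides one globally. The signed sum over permutations is a chain map from $\wedge^\bullet G|_{X^{(1)}}$ to $K$. It commutes with the augmentations to $\mu_*\cO_X$, so it represents the counit of $\nu^*\dashv\nu_*$. Restricting to $X$ identifies $i^*i_*\cO_X$ with $\Sym V$, in such a way that $\psi_n$ is $\epsilon_n$ on $\Sym^nV$ and zero on the other summands. Then $\HKR_{\varphi_2}$ becomes the identity, and the remaining claims follow.
\end{proof}

\begin{proof}[Proof of Theorem A]
We abbreviate $i_*a$ to $a$. Expand $t_1^q\iota=(t_2+a)^q\iota$ into words. Since $a\iota=0$, what remains is the sum of the words
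$$a^{k_1}t_2\,a^{k_2}t_2\cdots a^{k_n}t_2\,\iota,\qquad n+k_1+\dots+k_n=q.$$
By \eqref{move} and induction on $n$, such a word equals $i_*w_{k_1,\dots,k_n}\circ\nu_*\Phi^n_{\varphi_2}(\cO_X)$. This is adjoint to $w_{k_1,\dots,k_n}\circ\psi_n$. Dividing by $q!$ and composing with $\HKR_{\varphi_2}^{-1}$ gives \eqref{formula}; the terms with $n<p$ vanish by Proposition~\ref{koszul}.

In particular $A_{q,p}=0$ for $q<p$. The term with $n=q$ in \eqref{formula} is $\frac1{q!}m_qc_{q,p}$, which is an entry of $\HKR_{\varphi_2}\circ\HKR_{\varphi_2}^{-1}$. It is the identity for $q=p$ and zero for $q>p$. Hence $A$ is unipotent.

Now let $q=p+1$. For $p=0$ both $A_{1,0}$ and $a(1)$ are zero. For $p\geq1$, the maps $w$ with $n=p$ add up to
$$\sum_{j=1}^pv_1\cdots v_{j-1}\,a(v_j\cdots v_p)=\sum_{l=1}^p l\cdot v_1\cdots a(v_l)\cdots v_p.$$
By symmetry the $p$ maps $v_1\cdots a(v_l)\cdots v_p$ have the same composite with $\epsilon_p$. These composites add up to $a\,m_p\epsilon_p=p!\,a$, so each is $(p-1)!\,a$. Thus
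$$A_{p+1,p}=\frac1{(p+1)!}\cdot\frac{p(p+1)}2\cdot(p-1)!\,a=\frac12a.$$
For $p=1$ this is $\anti(N^\vee)$. In the vector bundle case only the term $n=1$ contributes to $A_{q,1}$, and it equals $\frac1{q!}a^{q-1}$.
\end{proof}

\para\label{huang}
In our notation, \cite[Theorem A]{H} asserts that $A_{q,p}$ is equal to
$$H_{q,p}=\frac1{q!}\,m_q\circ\varphi_{2*}\Phi^{q-p}_{\varphi_1}(V^{\otimes p})\circ\epsilon_p.$$
The sequence \eqref{ses} splits after applying $\varphi_*$, so Proposition~\ref{difference} gives $\varphi_{2*}\Phi_{\varphi_1}=\alpha$. By naturality $m_{n+1}\circ\alpha(V^{\otimes n})=a\circ m_n$. Hence
$$H_{q,p}=\frac{p!}{q!}\,a^{q-p}.$$
For $p\geq1$ this is the single term of \eqref{formula} with $n=p$ and $(k_1,\dots,k_p)=(q-p,0,\dots,0)$.

The two formulas agree for $q=p$ and for $(q,p)=(2,1)$. They also agree for $p=0$, since $A$ preserves the unit. In codimension at most two there are no other entries, and we recover Huang's theorem and Grivaux's computation~\cite[Theorem 4.17]{G}. In codimension three both of the remaining entries can differ.

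\begin{Proposition}\label{example}
Let $X=\mathbb P^2$ and $L=\cO_X(1)$. Let $i$ be the zero section of the vector bundle with conormal bundle $N^\vee=\Omega_X\oplus L$, and let $\varphi$ be the splitting given by the projection. Let $\delta:\Omega_X\to N^\vee$ be the inclusion, and write $\varphi\pm\delta$ for the splittings $f\mapsto\varphi^\sharp f\pm\delta(df)$. Put
$$A=\HKR_{\varphi+\delta}\circ\HKR_\varphi^{-1},\qquad A'=\HKR_\varphi\circ\HKR_{\varphi-\delta}^{-1}.$$
Then $A_{3,2}\neq H_{3,2}$ and $A'_{3,1}\neq A_{3,1}=H_{3,1}$.
\end{Proposition}

\begin{proof}
Both pairs of splittings have difference $\delta$, so they define the same derivation $a$ and the same maps $H_{q,p}$. Write $\at(L)=h\otimes\id_L$. Up to sign $h\in H^1(X,\Omega_X)$ is the hyperplane class, so $h^2\neq0$ in $H^2(X,\Omega_X^2)$. View $h$ as a morphism $\cO_X\to V$, and let $\ell:L[1]\to V$ be the inclusion. The naturality of $\alpha$ gives $a(\ell)=h\ell$ and $a(h)=0$, where products are taken in $\Sym V$. Therefore
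$$a^2(\ell)=a(h\ell)=h^2\ell\neq0\quad\text{in }\Hom(L[1],\Sym^3V)=H^2(X,\Omega^2_X).$$
So $a$ is nonzero on $\Sym^2V$, and $a^2$ is nonzero on $V$. The first claim follows, because $A_{3,2}=\frac12a$ and $H_{3,2}=\frac13a$.

The last part of Theorem A gives $A_{3,1}=\frac16a^2=H_{3,1}$. It applies equally to $B=\HKR_{\varphi-\delta}\circ\HKR_\varphi^{-1}$, with $-a$ in place of $a$. Since $A'=B^{-1}$,
$$A'_{3,1}=B_{3,2}B_{2,1}-B_{3,1}=\tfrac14a^2-\tfrac16a^2=\tfrac1{12}a^2,$$
which differs from $\frac16a^2$.
\end{proof}

\para
In this example, the automorphism $g\mapsto g+\delta(d\bar g)$ of $\cO_{X^{(1)}}$ induces the identity on $\cO_X$ and on $N^\vee$. It carries the pair $(\varphi,\varphi-\delta)$ to the pair $(\varphi+\delta,\varphi)$, and yet $A'\neq A$. Consequently no formula that uses only $X^{(1)}$, $\varphi_1$ and $\varphi_2$ can compute $A$ in general. In particular the terms of \eqref{formula} with $n>p$ cannot be dropped.

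\end{document}
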